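\documentclass{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\bY}{\overline{Y}}
\newcommand{\bN}{\overline{N}}
\newcommand{\bS}{\overline{\mathcal{S}}}
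\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}

\title{Periods of Cubic Fourfolds and a $K3$ Surface over $\FF_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the moduli orbifold of smooth complex cubic fourfolds is the stringy K\"ahler moduli space of one explicit $K3$ surface over the field with four elements. Both divisors missed by the period map become loci where spherical objects lose their mass. The automorphism group of a cubic fourfold becomes the symmetry group of a stability condition. The characteristic is forced: no $K3$ surface in characteristic different from $2$ accounts for both divisors. Smooth quartic surfaces are described in the same way by a $K3$ surface over $\FF_9$.
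\end{abstract}

\maketitle

\section{Introduction}

Smooth cubic fourfolds are classified by their periods. By work of Voisin \cite{Voi}, Hassett \cite{Has}, Laza \cite{Laz} and Looijenga \cite{Loo}, their moduli space is the complement of two divisors $\calC_6$ and $\calC_2$ in an arithmetic quotient $\calD/\Gamma$ of dimension $20$. By Zheng \cite{Zhe}, this identification respects automorphism groups. On this basis Laza and Zheng \cite{LZ} determined the $34$ symplectic automorphism groups of cubic fourfolds. The full automorphism groups have since been classified in \cite{YYZ} and \cite{FWZ}.

The two missing divisors look quite different. The first is defined by the roots of the primitive cohomology lattice $\Lambda_0$, and the second by certain vectors of norm $6$. Laza and Zheng treat them together by embedding $\Lambda_0$ into the Borcherds lattice $\mathrm{II}_{26,2}$, whose roots cut out both. They point out that this device, the Kond\=o--Scattone trick, lacks a geometric explanation \cite[\S2.3]{LZ}.

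Mirror symmetry suggests where to look for a lattice with geometrically meaningful roots. By Bridgeland \cite{Bri2}, the stability conditions on a complex $K3$ surface cover the complement of the root hyperplanes of its Mukai lattice, and the roots are the classes of spherical objects. The quotient by autoequivalences is the \emph{stringy K\"ahler moduli space} (see \cite{BB}, and \cite{Dol} for the lattice theoretic picture). There is a complex $K3$ surface with Mukai lattice $\Lambda_0(-1)$, namely Vinberg's surface of discriminant $3$ \cite{Vin}. It occurs as the symplectic mirror of the cubic fourfold in the work of Sheridan and Smith \cite{SS}. However, its stability conditions detect only $\calC_6$; they extend across $\calC_2$.

The purpose of this paper is to show that the discrepancy disappears if one replaces Vinberg's surface by a surface over a finite field. We treat smooth quartic surfaces at the same time.

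\begin{notation}\label{not:cases}
We consider two cases in parallel. In each, $\frM$ is the moduli orbifold of the indicated complex hypersurfaces. The $K3$ surface $Y$ over $k$ is the minimal resolution of the indicated Weierstrass fibration over $\PP^1$, and $g$ is an automorphism of $Y$. The letter $c$ denotes a generator of $k^\times$, and $i\in\FF_9$ is a square root of $-1$.
\[
\begin{array}{c|c|c|c|c}
&\frM&k&Y&g(x,y,t)\\ \hline
\text{(C)}&\text{smooth cubic fourfolds}&\FF_4&y^2=cx^3+t^9+t^5&(cx,y,t)\\
\text{(Q)}&\text{smooth quartic surfaces}&\FF_9&y^2=x^3+ct^7+t^5&(-x,iy,-t)
\end{array}
\]
Let $\Stab^\dagger(Y)$ be the connected component of the space of numerical stability conditions on $D^b(Y)$ that contains the large volume limit. Let $\Aut^\dagger(Y)$ be the group of $k$-linear Fourier--Mukai autoequivalences preserving it. We set
\[
\calT(Y)=\Stab^\dagger(Y)/\widetilde{\GL}{}_2^+(\RR).
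\]
\end{notation}

\begin{thm}\label{thm:main}
In both cases the following hold.
\begin{enumerate}[(1)]
\item The central charge makes $\calT(Y)$ a Galois covering of the set $\calD^\circ\subset\calD$ of periods of smooth hypersurfaces.
\item The kernel of the action of $\Aut^\dagger(Y)$ on $\calT(Y)$ is generated by the shift and by $g$. The quotient $G(Y)$ of $\Aut^\dagger(Y)$ by this kernel is generated by spherical twists.
\item There is an isomorphism of complex orbifolds
\[
[\calT(Y)/G(Y)]\cong\frM.
\]
\end{enumerate}
\end{thm}

Thus the automorphism groups of all cubic fourfolds are visible in a single derived category.

\begin{cor}\label{cor:aut}
In case (C), let $X$ be the cubic fourfold corresponding to $\sigma\in\Stab^\dagger(Y)$. Then $\Aut(X)$ is isomorphic to the stabilizer of $[\sigma]\in\calT(Y)$ in $G(Y)$. The symplectic automorphism group of $X$ is isomorphic to
\[
\{\Phi\in\Aut^\dagger(Y)\mid \Phi\sigma=\sigma,\ \Phi\text{ acts trivially on }N^*/N\}/\langle g\rangle,
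\]
where $N$ is the numerical Grothendieck group of $Y$. As $\sigma$ varies, these quotients are exactly the groups listed in \cite[Theorem 1.2]{LZ}.
\end{cor}

The appearance of characteristic $2$ in a statement about complex cubics cannot be avoided.

\begin{thm}\label{thm:unique}
Let $Y'$ be a $K3$ surface over a perfect field. Suppose that the Galois invariant part of its geometric Mukai lattice is isometric to $\Lambda_0(-1)$. Suppose also that the roots of the geometric Mukai lattice cut out on $\calD$ exactly the periods which are not attained by smooth cubic fourfolds. Then the field has characteristic $2$, and $Y'$ is geometrically the supersingular $K3$ surface of Artin invariant $1$.
\end{thm}

Let us explain the idea. In case (C), the geometric Mukai lattice of $Y$ is $U^2\oplus E_8(-1)^2\oplus D_4(-1)$, and Frobenius acts on $D_4$ by triality. Folding turns the root system $D_4$ into $G_2$. The invariant roots give $\calC_6$, and the orbits of three roots give $\calC_2$. To turn this into Theorem \ref{thm:main} we prove two facts valid in every characteristic. First, every root is the class of a semistable object. Second, a half-turn around a root hyperplane is a spherical twist. The theorem then follows because the fundamental group of $\frM$ is generated by loops around nodal hypersurfaces.

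\begin{rmk}
The supersingular surface in case (C) was studied through the Leech lattice by Dolgachev and Kond\=o \cite{DK}. Stability conditions under field extension were studied by Sosna \cite{Sos}, and folding by Frobenius in the setting of quivers by Chang and Qiu \cite{CQ}. Over $\CC$, the results of Section \ref{sec:stab} follow from \cite{Bri2} and \cite{BM}, and our wall-crossing argument is modelled on \cite[\S6]{BM}. We give proofs because we need them in characteristics $2$ and $3$.

Ouchi \cite{Ouc} described $\Aut(X)$ by autoequivalences of the Kuznetsov component of $X$. That category varies with $X$, whereas in Corollary \ref{cor:aut} the category is fixed and only the stability condition varies.
\end{rmk}

\begin{rmk}
Theorem \ref{thm:main} is a statement about moduli, and it falls short of homological mirror symmetry. We do not compare $D^b(Y)$ with the Fukaya category of a cubic fourfold. We also do not prove that $\calT(Y)$ is simply connected, that is, that the surjection $\pi_1^{\mathrm{orb}}(\frM)\to G(Y)$ is injective. Nothing here bears on the rationality or stable rationality of cubic fourfolds.
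\end{rmk}

\subsection*{Structure of the paper}
Section \ref{sec:periods} recalls the two period maps. In Section \ref{sec:surfaces} we compute the lattices of $Y$ and prove Theorem \ref{thm:unique}. Section \ref{sec:stab} concerns stability conditions over an algebraically closed field. In Section \ref{sec:proof} we descend to the finite field and prove Theorem \ref{thm:main} and Corollary \ref{cor:aut}.

\section{Periods and hyperplane arrangements}\label{sec:periods}

Root lattices are positive definite. In a lattice $L$ of signature $(2,n)$, a \emph{root} is a vector of square $-2$. Let $P^+(L)\subset L_\CC$ be one of the two components of the set of vectors whose real and imaginary parts span a positive definite plane. The quotient $P^+(L)/\GL_2^+(\RR)$ is the Type IV domain of $L$.

We put
\[
N=U^2\oplus E_8(-1)^2\oplus A_2(-1)\ \text{ in case (C)},\qquad N=U^2\oplus E_8(-1)^2\oplus\langle-4\rangle\ \text{ in case (Q)}.
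\]
Up to sign, $N$ is the primitive cohomology lattice. Let $\calD$ be its Type IV domain. Let $O^+(N)$ be the group of isometries preserving $P^+(N)$, and let $\Gamma\subset O^+(N)$ be the subgroup acting trivially on $N^*/N$. Since $N^*/N$ is $\ZZ/3$ or $\ZZ/4$, we have $O^+(N)=\Gamma\times\{\pm1\}$. Define
\[
\Sigma=\{w\in N^*\mid -2\le w^2<0\},\qquad \calD^\circ=\calD\setminus\bigcup_{w\in\Sigma}w^\perp.
\]
The class of $w\in\Sigma$ in $N^*/N$ determines $w^2$, and $w^2$ determines that class up to sign. The possible squares are $-2,-\frac23$ in case (C), and $-2,-1,-\frac14$ in case (Q).

\begin{thm}\label{thm:torelli}
The period map is an isomorphism of orbifolds $\frM\cong[\calD^\circ/\Gamma]$. A general hypersurface with one node has a limit period in $\calD$. This point is orthogonal to the vanishing root $\delta$, and to no element of $\Sigma$ other than $\pm\delta$.
\end{thm}

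For cubics this is \cite{Voi,Laz,Loo,Zhe}; see \cite[\S2.1]{LZ}. The vectors of square $-\frac23$ are the thirds of the long roots, which define $\calC_2$.

For quartics it follows from the strong Torelli theorem, the surjectivity of the period map, and Saint-Donat's criterion \cite{SD}. By this criterion, a nef class $h$ of square $4$ is very ample unless it is orthogonal to a root, or $h\cdot e\in\{1,2\}$ for an isotropic class $e$. Up to sign, the projections of such classes $e$ to $h^\perp$ are the vectors of $N^*$ of square $-\frac14$ and $-1$.

\begin{rmk}
The lattice $N(-1)$ is the orthogonal complement of $E_6$, respectively $D_7$, in the Borcherds lattice. The nonzero discriminant classes have minimal norm $\frac43$ for $E_6$, and $1$ or $\frac74$ for $D_7$. Hence the hyperplanes $w^\perp$ with $w\in\Sigma$ are exactly those cut out on $\calD$ by the roots of the Borcherds lattice.
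\end{rmk}

We use Eichler's criterion in the following form \cite[Proposition 3.3]{GHS}. Let $L=U\oplus L'$ be an even lattice such that $L'$ contains another copy of $U$. Consider the group generated by the Eichler transvections along the two isotropic basis vectors of $U$. This group acts transitively on the vectors $v\in L$ of a given square with $(v,L)=\ZZ$.

\begin{lem}\label{lem:dense}
Every isotropic line in $N_\RR$ is a limit of lines spanned by roots of $N$.
\end{lem}

\begin{proof}
The quadric of isotropic lines has a rational point, so its rational points are dense. Let $e\in N$ be primitive and isotropic. The discriminant form has no nonzero isotropic element, so $(e,N)=\ZZ$. By Eichler's criterion we may assume that $e$ lies in a summand $U$. Then $e$ is orthogonal to some root $\delta$, and the lines spanned by the roots $\delta+ne$ converge to $\RR e$.
\end{proof}

\section{Two supersingular $K3$ surfaces}\label{sec:surfaces}

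Write $\bY=Y_{\bar k}$. Its Mukai lattice $\bN=\ZZ\oplus\NS(\bY)\oplus\ZZ$ carries the pairing $(v(E),v(E'))=-\chi(E,E')$. Let $F$ be the Frobenius element of $\mathrm{Gal}(\bar k/k)$. Since $Y$ has a rational point, its numerical Grothendieck group is $\bN^F$.

\subsection{The lattices}

\begin{prop}\label{prop:lattice}
The surface $Y$ is a $K3$ surface, and $\bN=U^2\oplus E_8(-1)^2\oplus R(-1)$. Both $F$ and $g$ act trivially on the unimodular summands. Moreover:
\begin{enumerate}
\item[(C)] $R=D_4$, and each of $F$ and $g$ permutes the three outer simple roots cyclically and fixes the central one;
\item[(Q)] $R=A_2^2$, and each of $F$ and $g$ permutes the four simple roots cyclically.
\end{enumerate}
In particular $\bN^F=\bN^g\cong N$.
\end{prop}

\begin{proof}
Let $\varphi(t)$ be the polynomial in $t$ occurring in the equation of $Y$. At infinity it is replaced by $s^{12}\varphi(1/s)$. The singular points of the Weierstrass model lie over the zeros of the derivative. We identify them by Artin's normal forms \cite{Art}.

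(C) Here $\varphi=t^5(t+1)^4$ and $\varphi'=t^4(t+1)^4$. There is an $E_8$ singularity over $t=0$. There is another over $t=1$, because $\varphi$ differs from $t^4(t+1)^5$ by a square. At infinity the equation is $y^2=cx^3+s^3+s^7$, which has a $D_4$ singularity. Its three outer exceptional curves correspond to the linear factors of $cx^3+s^3$. The automorphism $g$ permutes these factors cyclically. So does $F$, since $c$ is not a cube in $\FF_4$.

(Q) Here $\varphi'=t^4(ct^2-1)$, and there are $E_8$ singularities over $0$ and $\infty$. Let $t_0^2=c^{-1}$. After a translation of $x$, the equation near $t_0$ is
\[
y^2=x^3+t_0^3(t-t_0)^2+O\big((t-t_0)^3\big).
\]
This is an $A_2$ singularity. Its exceptional curves correspond to the two planes $y=r^3(t-t_0)$ with $r^2=t_0$. The four curves over $\pm t_0$ are thus indexed by the solutions of $r^4=c^{-1}$. Frobenius multiplies $r$ by $r^8=c^{-2}$, which has order $4$. The automorphism $g$ also multiplies $r$ by a primitive fourth root of unity.

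In both cases the Weierstrass model has only rational double points, so $Y$ is a $K3$ surface. The fibre, the zero section and the exceptional curves span $U\oplus E_8(-1)^2\oplus R(-1)$. This lattice has rank $22$ and no proper even overlattice, so it is $\NS(\bY)$. The two $E_8$ points are fixed by $F$ and $g$, and the diagram $E_8$ has no symmetry.

In case (C), the lattice $R^F$ is spanned by the central root and the sum of the outer roots. Its Gram matrix is $\left(\begin{smallmatrix}2&-3\\-3&6\end{smallmatrix}\right)$, so $R^F\cong A_2$. In case (Q), it is spanned by the sum of the four simple roots, which has norm $4$.
\end{proof}

We identify $\bN^F$ with $N$. Let $\mathrm{pr}\colon\bN\to N^*$ be the orthogonal projection, which is the average over $F$.

\begin{prop}\label{prop:fold}
No root of $\bN$ projects to zero, and the projections of roots of $\bN$ having negative square are exactly the elements of $\Sigma$. Hence a point of $\calD$ lies in $\calD^\circ$ if and only if it is orthogonal to no root of $\bN$.
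\end{prop}

\begin{proof}
A root in the kernel of $\mathrm{pr}$ would lie in $R$. This is impossible, because $F$ preserves the set of positive roots of $R$. The kernel of $\mathrm{pr}$ is negative definite, so $\mathrm{pr}(\delta)^2\ge-2$ for every root $\delta$. This proves one inclusion.

Conversely, let $w\in\Sigma$. If $w\in N$, then $w$ is itself a root. Otherwise there is a root $\delta_0\in R(-1)$ whose projection $w_0$ lies in $\Sigma$ and is congruent to $w$ modulo $N$. In case (C), take plus or minus an outer simple root. In case (Q), take plus or minus a simple root if $w^2=-\frac14$, and the highest root of one factor $A_2$ if $w^2=-1$. Then $w_0^2=w^2$, so $\delta_0+(w-w_0)$ is a root of $\bN$ projecting to $w$.

Finally, a nonzero vector orthogonal to a point of $\calD$ has negative square, which gives the last assertion.
\end{proof}

\begin{lem}\label{lem:kernel}
An automorphism $f$ of $\bY$ acting trivially on $N$ is a power of $g$.
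\end{lem}

\begin{proof}
The automorphism $f$ preserves the fibration, the zero section and each of the two $E_8$ configurations. In case (C), it fixes the points $0,1,\infty$ of the base. In case (Q), it fixes $0,\infty$ and preserves $\{\pm t_0\}$. After composing with $g$ if necessary, we may assume that $f$ acts trivially on the base. Then
\[
f(x,y)=(u^2x+a,\ u^3y+bx+d),\qquad u\in\bar k^\times,\quad a,b,d\in\bar k[t].
\]
In case (C), comparing coefficients gives $a=b=0$ and $(1+u^6)\varphi=d^2$. Since $\varphi$ is not a square, $d=0$ and $u^3=1$. In case (Q), we get $b=d=0$ and $(u^6-1)\varphi=a^3$. Since $\varphi$ is not a cube, $a=0$ and $u=\pm1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}
The unimodular part of $\Lambda_0(-1)$ splits off the geometric Mukai lattice of $Y'$. That lattice is therefore $U^2\oplus E_8(-1)^2\oplus R(-1)$, where $R$ is even, positive definite and of rank at most $4$. The Galois invariant sublattice of $R$ is $A_2$. We compute with the positive form on $R$.

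Let $\alpha,\beta$ be simple roots of $A_2$. Let $w\in A_2^*$ satisfy $w\cdot\alpha=-1$ and $w\cdot\beta=0$, so that $w^2=\frac23$. By hypothesis the hyperplane $w^\perp$ is cut out by a root $\delta$. The projection of $\delta$ is a nonzero integral multiple of $w$ of norm at most $2$. Thus, up to sign, $\delta=w+u\in R$ with $u\perp A_2$ and $u^2=\frac43$.

The Galois conjugates of $u$ sum to zero, so one of them, say $u'$, satisfies $-\frac43\le u\cdot u'<0$. Put $\delta'=w+u'$. The integer $\delta\cdot\delta'=\frac23+u\cdot u'$ must then vanish. Hence $\beta,\delta,\delta'$ are mutually orthogonal roots, each having product $-1$ with $\alpha$. They span a copy of $D_4$ together with $\alpha$. As $D_4$ has no proper even overlattice, $R=D_4$.

So the geometric N\'eron--Severi lattice of $Y'$ has rank $22$ and discriminant $-4$. For a prime $\ell$ invertible in the field, $\NS\otimes\ZZ_\ell$ is primitive in the unimodular lattice $H^2_{\text{\'et}}(Y'_{\bar k},\ZZ_\ell(1))$ of rank $22$, hence equal to it. This excludes $\ell=2$. The characteristic is therefore $2$, and the Artin invariant is $1$. Such a surface is unique; see \cite{DK}. \qed

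\section{Stability conditions in arbitrary characteristic}\label{sec:stab}

\subsection{Review}
A stability condition on $\bY$ is a pair $\sigma=(Z,\calP)$ as in \cite{Bri1}, with $Z=(\Omega,v(-))$ for some $\Omega\in\bN_\CC$. We always require the support property: $\|v(E)\|\le C|Z(E)|$ for all semistable objects $E$. The constant $C$ can be chosen locally uniformly in $\sigma$. An autoequivalence acts by $\Phi\sigma=(Z\circ\Phi^{-1},\Phi\calP)$. Let $P_0^+(\bN)\subset P^+(\bN)$ be the complement of the root hyperplanes.

We use the following facts. Their proofs rely on Serre duality, the Hodge index theorem and Harder--Narasimhan filtrations, and are independent of the characteristic; see also \cite{MYY}.
\begin{enumerate}[(a)]
\item A stable object has $v^2\ge-2$, with equality if and only if it is spherical \cite[\S5]{Bri2}.
\item For $\beta,\omega\in\NS(\bY)_\RR$ with $\omega$ ample and $\omega^2>2$, there is a stability condition $\sigma_{\beta,\omega}$ with $\Omega=\exp(\beta+i\omega)$. It depends continuously on $(\beta,\omega)$. Tensoring by a line bundle translates $\beta$. For $\beta=0$ and $\omega$ rational, the category $\calP(1)$ is generated under extensions by zero-dimensional sheaves and by the shifts $E[1]$ of slope semistable sheaves of slope zero \cite[\S\S6, 7, 10, 11]{Bri2}.
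\item Consider the stability conditions with $\Omega\in P_0^+(\bN)$, and let $\bS$ be the connected component of this set containing the $\sigma_{\beta,\omega}$. Then $\bS\to P_0^+(\bN)$ is a covering \cite[Proposition 8.3]{Bri2}.
\item If a semistable object $E$ has $\Ext^1(E,E)=0$, then all its stable factors are spherical. This is a consequence of Mukai's lemma \cite[\S2]{HMS}.
\end{enumerate}

By (b), the $\sigma_{0,\omega}$-stable objects of phase $1$ and class $(0,0,1)$ are the sheaves $\calO_x$. The object $\calO[1]$ is also $\sigma_{0,\omega}$-stable, since $\Hom(\calO_x,\calO[1])=\Hom(\calO[1],\calO_x)=0$.

For a spherical object $A$, the twist $T_A$ of \cite{ST} satisfies $T_A(A)=A[-1]$. It acts on $\bN$ by the reflection in $v(A)$.

\subsection{Half-turns}

\begin{lem}\label{lem:phase}
Let $\sigma_s=(Z_s,\calP_s)$, $0\le s\le1$, be a smooth path in $\bS$, and let $a,b\ge0$. Suppose that
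\[
-a\le\frac1\pi\frac{d}{ds}\arg Z_s(v)\le b
\]
for all nonzero $v\in\bN$ with $v^2\ge-2$. Then $\calP_0(\phi)\subset\calP_1([\phi-a,\phi+b])$ for all $\phi$.
\end{lem}

\begin{proof}
By subdividing the path, we may assume that $a$, $b$ and the distance between the two slicings are all less than $\frac18$. Let $E\in\calP_0(\phi)$, and let $K\to E\to Q$ be the triangle in which $Q$ is the last Harder--Narasimhan factor of $E$ for $\sigma_1$. Both $K$ and $Q$ lie in $\calP_0((\phi-\frac14,\phi+\frac14))$. The triangle $E\to Q\to K[1]$ then shows that $Q\in\calP_0([\phi,\phi+\frac14))$.

Summing over the $\sigma_0$-stable factors of $Q$, we write $Z_1(Q)$ as a sum of numbers with arguments in $\pi[\phi-a,\phi+\frac38)$. So the $\sigma_1$-phase of $Q$ is at least $\phi-a$. The bound for the first factor is proved in the same way.
\end{proof}

Let $\delta\in\bN$ be a root. Let $\Omega_0\in P^+(\bN)$ be orthogonal to $\pm\delta$ and to no other root. For $z\in\CC$ put
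\[
\Omega_z=\Omega_0-\tfrac12z\delta.
\]
Then $(\Omega_z,\delta)=z$, and the reflection in $\delta$ exchanges $\Omega_z$ and $\Omega_{-z}$.

\begin{prop}\label{prop:half}
The following holds for all sufficiently small $z\ne0$. Let $\sigma\in\bS$ lie over $\Omega_z$, and let $A$ be $\sigma$-semistable of class $\delta$. Then $A$ is stable. The lift starting at $\sigma$ of the path
\begin{equation}\label{eq:path}
s\longmapsto\Omega_{\exp(i\pi s)z},\qquad0\le s\le1,
\end{equation}
ends at $T_A\sigma$.
\end{prop}

\begin{proof}
The orthogonal complement of $\Omega_0$ in $\bN_\RR$ is negative definite. It follows that $\|v\|\le C|(\Omega_0,v)|$ for some constant $C$ and all $v\ne\pm\delta$ in $\bN$ with $v^2\ge-2$. For small $z$, all nonzero such $v$ thus satisfy $|(\Omega_z,v)|>|z|$. Hence $A$ has only one stable factor. Moreover, along \eqref{eq:path} the phases of these classes change with speed less than $\frac12$, while the phases of $\pm\delta$ increase with speed $1$.

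After rotating $\sigma$, $\Omega_0$ and $z$, we may assume that $A$ has phase $1$. Let $\sigma'$ be the point at $s=\frac12$ of the lift that starts at $\sigma$. Let $\sigma''$ be the point at $s=\frac12$ of the lift that ends at $T_A\sigma$. The second lift lies in $T_A\bS$, where Lemma \ref{lem:phase} holds as well. The conditions $\sigma'$ and $\sigma''$ have the same central charge, and we must show that they are equal.

Put $\calB=\calP_\sigma((0,1])$. We claim that
\begin{equation}\label{eq:window}
\calB\subset\calP_{\sigma'}((-\tfrac12,\tfrac32])\qquad\text{and}\qquad\calB\subset\calP_{\sigma''}((-\tfrac12,\tfrac32]).
\end{equation}
The first inclusion follows from Lemma \ref{lem:phase}.

For the second, note that $A$ is a simple object of $\calB$ without self-extensions. So $\calB$ is generated under extensions by $A$ and by the objects $E$ with $\Hom(A,E)=0$. For such an $E$, Serre duality gives $\Ext^2(E,A)=0$, and the map $E\to\Hom(E,A)^\vee\otimes A$ is surjective in $\calB$. The triangle
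\[
T_A^{-1}E\longrightarrow E\longrightarrow\mathrm{RHom}(E,A)^\vee\otimes A
\]
then shows that $T_A^{-1}E\in\calB$. Thus $E\in\calP_{T_A\sigma}((0,1])$, and Lemma \ref{lem:phase} places $E$ in $\calP_{\sigma''}((-\frac12,\frac54])$.

The object $A$ has phase $2$ for $T_A\sigma$, so it lies in $\calP_{\sigma''}([\frac32,\frac94])$. Its central charge for $\sigma''$ has argument $\frac32\pi$. Therefore $A\in\calP_{\sigma''}(\frac32)$, which proves \eqref{eq:window}.

By \eqref{eq:window} and \cite[Lemma 1.1.2]{Pol}, the heart $\calP_{\sigma'}((\frac12,\frac32])$ is the tilt of $\calB$ at the torsion pair
\[
\calT'=\calB\cap\calP_{\sigma'}((\tfrac12,\tfrac32]),\qquad\calF'=\calB\cap\calP_{\sigma'}((-\tfrac12,\tfrac12]).
\]
The same holds for $\sigma''$, with a torsion pair $(\calT'',\calF'')$. The central charges of nonzero objects of $\calT'$ and of $\calF''$ lie in disjoint half-planes, so $\calT'\cap\calF''=0$. As $\calT'$ is closed under quotients, this gives $\calT'\subset\calT''$. By symmetry $\calT'=\calT''$. The two hearts agree, and $\sigma'=\sigma''$.
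\end{proof}

\subsection{Existence of semistable objects}

\begin{lem}\label{lem:wall}
Let $\delta\in\bN$ be a root. If some point of $\bS$ has a stable object of class $\delta$, then every $\tau\in\bS$ has a semistable object of class $\delta$.
\end{lem}

\begin{proof}
Stability is an open condition, so we may start at a very general point $\sigma_0$. Join it to $\sigma_1=\tau$ by a path $\sigma_s$ whose central charge is piecewise linear, with all vertices but the last very general. Put
\[
L_s=\{v\in\bN\mid Z_s(v)/Z_s(\delta)\in\RR\}.
\]
The condition that this lattice have rank at least $3$ defines a countable union of subsets of real codimension $2$. So $L_s$ has rank at most $2$ for $s<1$, and rank $1$ for all but countably many $s$.

By the support property, only finitely many classes occur along the path as classes of stable factors of semistable objects of class $\delta$. Outside a finite set of times, every such semistable object is therefore stable, and the set of these objects is locally constant. Since semistability is a closed condition, it suffices to cross one exceptional time $s<1$.

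Let $E$ be of class $\delta$, stable just before $s$, and strictly semistable of phase $\phi$ at $s$. Then $E$ is spherical, and by (d) so are its stable factors. For non-isomorphic factors $S,T$ we have $(v(S),v(T))=\dim\Ext^1(T,S)\ge0$. The classes of the factors lie in an open half-plane of $L_s\otimes\RR$. If there were three of them, one would be a positive combination of the other two, and would have non-negative square. As $\delta$ is primitive, there are exactly two non-isomorphic factors $S$ and $T$. With $m=\dim\Ext^1(T,S)$ we obtain
\[
\delta=a\,v(S)+b\,v(T),\qquad a,b>0,\qquad a^2+b^2-mab=1.
\]

Label the factors so that $S$ has the smaller phase just after $s$. Let $V$ and $W$ be vector spaces of dimensions $a$ and $b$. Extensions
\[
0\to S\otimes V\to E'\to T\otimes W\to0
\]
in $\calP_s(\phi)$ correspond to representations $W\otimes\Ext^1(T,S)^\vee\to V$ of the Kronecker quiver with $m$ arrows. Every subobject of $E'$ in $\calP_s(\phi)$ determines a subrepresentation $(W',V')$.

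The vector $(b,a)$ is a real root of this quiver. It is the dimension vector of an indecomposable preprojective or preinjective module, hence a Schur root. By \cite[Theorem 6.1]{Sch}, a general representation has $a\dim W'<b\dim V'$ for all proper nonzero subrepresentations. For the corresponding $E'$, every proper nonzero subobject in $\calP_s(\phi)$ has smaller phase than $E'$ just after $s$.

By the support property again, a destabilizing sequence for $E'$ at a time close enough to $s$ is an exact sequence in $\calP_s(\phi)$. So $E'$ is stable just after $s$.
\end{proof}

\begin{prop}\label{prop:exist}
For every $\sigma\in\bS$ and every root $\delta\in\bN$, there is a $\sigma$-semistable object of class $\delta$.
\end{prop}

\begin{proof}
Let $\Delta$ be the set of roots for which the assertion holds for all $\sigma$. It is preserved by every autoequivalence that preserves $\bS$. By Lemma \ref{lem:wall}, it contains $v(\calO)$.

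Proposition \ref{prop:half} now provides a twist that preserves $\bS$ and acts as the reflection in $v(\calO)$. This reflection exchanges $(1,0,0)$ and $(0,0,1)$ up to sign. By (b), tensoring by line bundles also preserves $\bS$. It acts by the Eichler transvections along $(0,0,1)$.

Every root $\delta$ satisfies $(\delta,\bN)=\ZZ$. Otherwise $\delta/2$ would be a vector of $\bN^*$ of square $-\frac12$, whereas all squares in $\bN^*$ lie in $\frac13\ZZ$. By Eichler's criterion, $\Delta$ contains all roots.
\end{proof}

\section{The stringy K\"ahler moduli space}\label{sec:proof}

\subsection{Descent to the finite field}
Frobenius acts on $D^b(\bY)$ by a semilinear autoequivalence, and hence on stability conditions. Fix an ample class $\omega\in\NS(Y)$ with $\omega^2>2$. Then $F$ fixes $\sigma_{0,\omega}$, so it acts on the covering $\bS\to P_0^+(\bN)$.

Put $P_0^+(N)=P_0^+(\bN)\cap N_\CC$. By Proposition \ref{prop:fold}, this is the preimage of $\calD^\circ$ in $P^+(N)$. Let $\calS$ be the component containing $\sigma_{0,\omega}$ of the part of $\bS$ lying over $P_0^+(N)$. By uniqueness of path lifting, $F$ fixes $\calS$ pointwise.

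\begin{prop}\label{prop:descent}
Restriction to $D^b(Y)$ is a homeomorphism $\calS\to\Stab^\dagger(Y)$. In particular $\calT(Y)\to\calD^\circ$ is a covering.
\end{prop}

\begin{proof}
Let $\sigma$ be an $F$-invariant stability condition on $\bY$. Call $E\in D^b(Y)$ semistable of phase $\phi$ if $E_{\bar k}$ is. For any $E$, the Harder--Narasimhan filtration of $E_{\bar k}$ is defined over a finite extension of $k$. Its truncation triangles $E'\to E_{\bar k}\to E''$ satisfy $\Ext^{\le0}(E',E'')=0$, so they are unique up to a contractible choice. They therefore carry Galois descent data, and descend to $Y$; compare \cite{Sos}. We obtain a stability condition on $Y$ with the support property.

This restriction is injective. Indeed, let $E\in D^b(\bY)$ be defined over a finite extension. The direct sum of its Galois conjugates is defined over $k$. It is $\sigma$-semistable of phase $\phi$ if and only if $E$ is.

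The restriction is also continuous, and both $\calS$ and $\Stab(Y)$ map to $N_\CC$ by local homeomorphisms. So $\calS$ is a connected open subset of $\Stab(Y)$. It remains to show that it is closed.

Let $\sigma_n\in\calS$ converge to $\tau\in\Stab(Y)$, with central charges $\Omega_n\to\Omega$. Let $\delta\in\bN$ be a root. By Proposition \ref{prop:exist} and the preceding construction, there is a $\sigma_n$-semistable object on $Y$ whose class is a positive multiple of $\mathrm{pr}(\delta)$. We apply the support property near $\tau$ and pass to the limit. This gives a constant $C$ with
\begin{equation}\label{eq:support}
\|\mathrm{pr}(\delta)\|\le C\,|(\Omega,\delta)|\qquad\text{for all roots }\delta\in\bN.
\end{equation}
By Lemma \ref{lem:dense}, $\Omega$ is then orthogonal to no nonzero isotropic vector of $N_\RR$.

Along a subsequence, the negative definite subspaces $\Omega_n^\perp\subset N_\RR$ converge to a negative semidefinite subspace of codimension $2$ contained in $\Omega^\perp$. Since $\Omega^\perp$ has no nonzero isotropic vector, it is negative definite. Thus $\Omega\in P^+(N)$. By \eqref{eq:support} and Proposition \ref{prop:fold}, we have $\Omega\in P_0^+(N)$. As $\calS\to P_0^+(N)$ is a covering, $\tau\in\calS$.
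\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\widetilde\calD^\circ$ be the universal cover of $\calD^\circ$. By Theorem \ref{thm:torelli}, the group $\Pi=\pi_1^{\mathrm{orb}}(\frM)$ consists of all lifts to $\widetilde\calD^\circ$ of elements of $\Gamma$, and $\frM=[\widetilde\calD^\circ/\Pi]$. By Proposition \ref{prop:descent}, we can write $\calT(Y)=\widetilde\calD^\circ/K$ for a subgroup $K\subset\pi_1(\calD^\circ)$.

Let $\delta\in N$ be a root, and let $\Omega_0\in P^+(N)$ be isotropic and orthogonal to $\delta$. Suppose that $\Omega_0$ is orthogonal to no element of $\Sigma$ other than $\pm\delta$. By Proposition \ref{prop:fold}, it is then orthogonal to no other root of $\bN$.

For small $z$, project the path \eqref{eq:path} to $\calD^\circ$ and choose any lift of it to $\widetilde\calD^\circ$. There is a unique element of $\Pi$ that covers the reflection in $\delta$ and carries the start of the lifted path to its end. We call such an element a \emph{half-turn}.

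\smallskip
\emph{Step 1: half-turns generate $\Pi$.} The orbifold $\frM$ is the quotient of the complement of the discriminant in a projective space by a connected group. So $\Pi$ is generated by the images of the meridians at general points of the discriminant.

Consider a small disc transversal to the discriminant at such a point. On its double cover branched at the origin, the period map extends holomorphically, and the covering involution corresponds to the reflection in the vanishing root $\delta$. By Theorem \ref{thm:torelli}, a small ball $B\subset\calD$ around the limit period meets no removed hyperplane other than $\delta^\perp$. The quotient of $B\setminus\delta^\perp$ by the reflection has infinite cyclic fundamental group, generated by the image of \eqref{eq:path}. Thus each meridian maps to a power of a half-turn.

\smallskip
\emph{Step 2: half-turns act by spherical twists.} Let $\gamma$ be a half-turn. Choose $\sigma\in\calS$ over $\Omega_z$ whose class in $\calT(Y)$ is the image of the start of the lifted path. By Propositions \ref{prop:exist} and \ref{prop:half}, there is a $\sigma$-stable object $A\in D^b(\bY)$ of class $\delta$.

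The conjugate $F^*A$ is stable of the same phase and class. Since $\chi(A,F^*A)=2$, there is a nonzero morphism between the two objects in one direction, so they are isomorphic. The object $A$ is simple and has no negative self-extensions, and $\mathrm{Br}(k)=0$. Hence $A$ descends to a spherical object on $Y$.

By Proposition \ref{prop:half}, the lift of \eqref{eq:path} starting at $\sigma$ ends at $T_A\sigma$. This lift stays in $\calS$, so $T_A\in\Aut^\dagger(Y)$. The action of $T_A$ on $\calT(Y)$ has a lift to $\widetilde\calD^\circ$ that covers the reflection in $\delta$ and agrees with $\gamma$ at one point. That lift is $\gamma$. Thus $\gamma$ normalizes $K$ and acts on $\calT(Y)$ as $T_A$.

\smallskip
\emph{Step 3: the quotient.} By Steps 1 and 2, the subgroup $K$ is normal in $\Pi$. This proves (1). Moreover, $\Pi/K$ acts on $\calT(Y)$ through a group generated by spherical twists.

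Conversely, any $\Phi\in\Aut^\dagger(Y)$ acts on $N$ by an element of $O^+(N)=\Gamma\times\{\pm1\}$. Its action on $\calT(Y)$ thus covers an element of $\Gamma$, and lifts to an element of $\Pi$. So the group of transformations of $\calT(Y)$ induced by $\Aut^\dagger(Y)$ is exactly $\Pi/K$. Therefore
\[
[\calT(Y)/G(Y)]=[\widetilde\calD^\circ/\Pi]=\frM,
\]
which is (3).

\smallskip
\emph{Step 4: the kernel.} The shift acts trivially on $\calT(Y)$. So does $g$, since it fixes $\sigma_{0,\omega}$ and acts trivially on $N$.

Conversely, suppose that $\Phi$ acts trivially on $\calT(Y)$. Then it acts on $N$ by $\pm1$. After composing with a shift, we may assume that it acts trivially on $N$ and fixes $\sigma_{0,\omega}$. Since restriction is injective on $F$-invariant stability conditions, $\Phi_{\bar k}$ fixes $\sigma_{0,\omega}$ on $\bY$. It therefore permutes the sheaves $\calO_x$.

It follows that $\Phi_{\bar k}=f_*(-\otimes L)$ for an automorphism $f$ and a line bundle $L$ \cite[Corollary 5.23]{Huy}. Since $v(\calO)$ is fixed, $L$ is trivial. By Lemma \ref{lem:kernel}, $f=g^j$ for some $j$. The kernels of $\Phi$ and $g^j_*$ are then sheaves on $Y\times Y$ that become isomorphic over $\bar k$, so they are isomorphic. This proves (2). \qed

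\subsection{Proof of Corollary \ref{cor:aut}}
An isomorphism of orbifolds identifies isotropy groups, which gives the first assertion. An automorphism of $X$ is symplectic exactly when the corresponding $\gamma\in\Gamma$ fixes the period plane pointwise, that is, when it fixes the central charge of $\sigma$.

Represent the corresponding element of $G(Y)$ by an autoequivalence $\Phi$ acting on $N$ as $\gamma$. If $\gamma$ is symplectic, then $\Phi\sigma$ is an even shift of $\sigma$. After composing with an even shift, we may assume that $\Phi\sigma=\sigma$. By Theorem \ref{thm:main}(2), this determines $\Phi$ up to a power of $g$.

Conversely, an autoequivalence that fixes $\sigma$ and acts trivially on $N^*/N$ acts on $N$ by an element of $\Gamma$ fixing the period plane pointwise. It therefore gives a symplectic automorphism of $X$. Every smooth cubic fourfold arises from some $\sigma$, so the last assertion follows from \cite[Theorem 1.2]{LZ}. \qed

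\end{document}
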